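# Asymptotically exact linear response of fragmented condensates: General theory and application to double-well potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the linear response of $N$ bosons in $M$ weakly linked wells from the many-body Hamiltonian. The result holds at any mean-field coupling and for all low-energy states, whether condensed, partly fragmented or fully fragmented. The response is fixed by one solution of the ordinary Bogoliubov–de Gennes (BdG) equations and by the first- and second-order coherences between the wells. At frequency resolution $\eta$ the error is $O(N^{-1/2}\eta^{-5})$, uniformly in the frequency and in the height and width of the barriers. In position space, the response in one well to a probe in another equals the BdG response times the coherence between the two wells. Fragmentation therefore changes the weights of the lines but not their positions, even above the barrier. In particular, the splitting of direct and swapped excitations predicted by best-mean-field response theory is absent. The position-space results extend, with a slower rate, to contact interactions in one dimension.

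## I. Introduction

The excitations of a Bose–Einstein condensate (BEC) are commonly measured by modulating the trap and recording how the cloud reacts. If nearly all atoms share one orbital, the outcome is described by the BdG equations [1]. In a trap with several well-separated minima this premise can fail. The repulsion suppresses number fluctuations, the relative phases become uncertain, and the condensate fragments [2].

Grond, Streltsov, Cederbaum and Alon [3] constructed a response theory for this situation, LR-BMF, by linearizing the multi-orbital mean-field equations about a best-mean-field Fock state. In a double well it predicts "swapped" excitations, in which an atom changes wells, at frequencies different from those of the direct excitations. It also predicts that condensed and fragmented systems have different frequencies near the top of the barrier. Its multiconfigurational extension LR-MCTDHB [4] can be improved by adding orbitals and has been applied numerically to double wells [5]. Neither approach comes with an error bound in $N$.

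On the rigorous side, the Bogoliubov spectrum has been derived for a single condensate and for finitely many nondegenerate ones [6,7]. Recent dynamical estimates for a single stationary condensate grow only linearly in time [8]. For a symmetric double well, Rougerie and Spehner [9] obtained the ground-state energy and proved number squeezing. Olgiati, Rougerie and Spehner [10] extended this to stronger tunneling at small coupling, and left the excitations as an open problem. Fock states are known to evolve as phase averages of mean-field solutions over fixed times [11].

Here we determine the response itself. Its simplest form concerns a potential $g$ applied in well $r$ and a density observable $f$ in well $j$:

$$
\chi(f,g;\omega+i\eta)=\langle\Gamma_{jr}\rangle\,\chi_{\rm BdG}(f,g;\omega+i\eta)+O(N^{-1/2}\eta^{-5}). \tag{1}
$$

The factor $\langle\Gamma_{jr}\rangle$ is the degree of first-order coherence between the two wells. The general formula also covers the momentum distribution and probes that transfer atoms between wells. Because the error is polynomial in $1/\eta$, the formula remains valid for times long enough for excitations to cross the barrier.

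Several ingredients have precedents. Pitaevskii and Stringari [12] found a phase-dependent term in the structure factor of two condensates within the impulse approximation, and light scattering has since been used to measure the relative phase [13]. The suppression of hole processes by a barrier appears in scattering calculations [14]. We take the positive decomposition of the Hamiltonian and the operator form of the BdG frequencies from Refs. [6,10], and we use Zubarev's equation-of-motion method [15]. What we add is a closed solution for arbitrary fragmentation, with a many-body error bound.

Section II fixes the setting, and Sec. III derives the response. Section IV treats double wells and compares with LR-BMF. Section V concludes. Appendix A proves the operator estimates, and Appendix B treats contact interactions.

## II. Theoretical concepts

We consider $N$ bosons in $\mathbb R^d$ with

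$$
H=\sum_{i=1}^N h_i+\frac1N\sum_{i<k}w(x_i-x_k),\qquad h=-\tfrac12\nabla^2+V. \tag{2}
$$

The trap $V$ is locally bounded and bounded below. The interaction $w\in C^2$ is real, even and of finite range, and has a nonnegative Fourier transform. Hence

$$
w(x-y)=\int dm(\alpha)\,e_\alpha(x)e_\alpha(y),
$$

where $e_\alpha$ runs over $\cos(k\cdot x)$ and $\sin(k\cdot x)$, and $m$ is a positive measure of mass $2w(0)$.

For a one-body operator $a$ we write $\widehat a=\sum_i a_i$, and $a^T$ is its transpose in position space. Round brackets $(f,g)=\int fg$ involve no complex conjugation. The response of $\widehat a/N$ to a probe $\widehat b$ is

$$
\chi(a,b;z)=-\frac iN\int_0^\infty dt\,e^{izt}\big\langle[\widehat a(t),\widehat b\,]\big\rangle,\qquad z=\omega+i\eta . \tag{3}
$$

Throughout, $0<\eta\le\min(1,\omega)$. For a stationary state, Eq. (3) is the usual susceptibility. For any other state it is the Laplace transform of the response to a kick at $t=0$.

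### A. Linear response of the mean-field equation

Let $\phi>0$ be the normalized ground state of the Hartree (Gross–Pitaevskii) equation, with energy per particle $e_H$:

$$
D\phi=0,\qquad D=h+w*\phi^2-\mu\ge0 .
$$

The exchange operator $\kappa q=\phi\,w*(\phi q)$ satisfies $0\le\kappa\le w(0)$. The driven BdG equations are

$$
(D-z)u+\kappa(u+v)=-s,\qquad (D+z)v+\kappa(u+v)=-s', \tag{4}
$$

with sources $s=b\phi$ and $s'=b^T\phi$.

The BdG frequencies form the spectrum of the operator $\mathcal B\ge0$ defined by the form sum $\mathcal B^2=D^2+2D^{1/2}\kappa D^{1/2}$. Put

$$
G_0=(D-z)^{-1}+(D+z)^{-1},\qquad G=2D^{1/2}(\mathcal B^2-z^2)^{-1}D^{1/2}.
$$

The square root is operator monotone, so $D\le\mathcal B$ and $D^{1/2}=Z\mathcal B^{1/2}$ with $\|Z\|\le1$. Thus $G=Z[(\mathcal B-z)^{-1}+(\mathcal B+z)^{-1}]Z^\dagger$. Together with the resolvent identity this gives

$$
\|G\|\le 2/\eta,\qquad G=G_0-G_0\kappa G=G_0-G\kappa G_0 . \tag{5}
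$$

Let $u^0=-(D-z)^{-1}s$ and $v^0=-(D+z)^{-1}s'$. Equation (4) has a unique solution, and it satisfies $u+v=(1-G\kappa)(u^0+v^0)$. For sources of bounded norm, $\|u+v\|=O(\eta^{-2})$ and $\|u\|+\|v\|=O(\eta^{-3})$. For functions $f$ and $g$, the BdG susceptibility is

$$
\chi_{\rm BdG}(f,g;z)=(f,\phi(u+v))=-(\phi f,G\phi g).
$$

### B. Fragmented states in a multi-well trap

Divide space into regions $\Omega_1,\dots,\Omega_M$ with indicator functions $1_j$. Choose $C^2$ cutoffs $0\le\tau_j\le1$ whose supports are farther than the range of $w$ from the complement of $\Omega_j$. The fragments, their weights and the barrier region are

$$
\phi_j=\tau_j\phi,\qquad p_j=\|\phi_j\|^2,\qquad \mathcal S=\Big\{\sum_j\tau_j<1\Big\}.
$$

The trap may depend on $N$. We assume, for some $\Theta\ge1$:

- **(i)** The link is weak: $\int_{\mathcal S}(\phi^2+|\nabla\phi|^2)\le1/N$.
- **(ii)** The spectral subspace of $D$ below $1/\Theta$ has dimension at most $M$.
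- **(iii)** Each fragment has a charging energy $q_j=(\phi_j^2,w*\phi_j^2)\ge1/\Theta$.
- **(iv)** $w(0)$, $|\nabla^2w(0)|$ and $\|\tau_j\|_{C^2}$ are at most $\Theta$.

No symmetry and no smallness of $w$ are assumed. Condition (i) allows tunneling energies up to order $1/N$. It thus covers both sides of the crossover to a fragmented ground state, which is expected at order $1/N^2$ [9]. Section IV C verifies the conditions in an example.

All constants $C$, including those implied by $O(\cdot)$, are bounded by $C_{M,d}\Theta^{c_0}$ with an absolute exponent $c_0$. Set $\epsilon=N^{-1/2}$. Then $p_j\ge1/\Theta$, because $q_j\le w(0)p_j^2$. Since $D\phi_j=-\nabla\tau_j\cdot\nabla\phi-\frac12\phi\nabla^2\tau_j$, we also have

$$
\Big\|\phi-\sum_j\phi_j\Big\|\le\epsilon,\qquad \|D\phi_j\|\le C\epsilon,\qquad |\langle\phi_j,D\phi_l\rangle|\le C\epsilon^2 . \tag{6}
$$

Let $c_j$ annihilate an atom in the normalized orbital $\xi_j=\phi_j/\sqrt{p_j}$. The coherence operators are

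$$
\Gamma_{jl}=\frac{c_j^\dagger c_l}{N\sqrt{p_jp_l}} . \tag{7}
$$

For $j\ne l$, the expectation $\langle\Gamma_{jl}\rangle$ is close to one in the condensate $\phi^{\otimes N}$ and vanishes in a Fock state.

Define the fluctuation $X[a]=\epsilon\,(\widehat a-N\langle\phi,a\phi\rangle)$ and write $X_\alpha=X[e_\alpha]$. Completing the square in the interaction gives the identity

$$
H=Ne_H-\tfrac12w(0)+K,\qquad K=T+W,\qquad T=\widehat D,\qquad W=\tfrac12\int dm\,X_\alpha^2 . \tag{8}
$$

Both $T$ and $W$ are nonnegative. We characterize a pure or mixed state by

$$
E=\big\langle(K+1)^2\big\rangle^{1/2}. \tag{9}
$$

The trial state $\phi^{\otimes N}$ has $\langle K\rangle\le w(0)/2$. Hence $E$ is bounded for the exact ground state and for all eigenstates of bounded excitation energy. It is also bounded for the Fock states $|n_1,\dots,n_M\rangle$ in the orbitals $\xi_j$ with $n_j=Np_j+O(\sqrt N)$, and for the condensates in $\sum_je^{i\theta_j}\phi_j$ with arbitrary phases (Appendix A).

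## III. Linear response theory for fragmented condensates

We probe fragment $r$ with

$$
b=g+|y\rangle\langle\phi_r|,\qquad \|g\|_\infty+\|y\|\le1 .
$$

Here $g$ is a potential supported in $\Omega_r$, and a general potential is a sum of $M$ such terms. The second term moves an atom from fragment $r$ into an arbitrary orbital $y$ orthogonal to all $\phi_j$.

**Theorem 1.** *Assume (i)–(iv), and let $(u,v)$ solve Eq. (4). For every state with $E<\infty$ and every one-body operator with $\|a\|\le1$,*

$$
\Big|\chi(a,b;z)-\sum_j\langle\Gamma_{jr}\rangle\,(\phi_j,au)-\sum_{j,l}\langle\Gamma_{jl}\Gamma_{jr}\rangle\,(1_jv,a\phi_l)\Big|\le\frac{CE^{3/2}}{\sqrt N\,\eta^{5}} . \tag{10}
$$

### A. Derivation

Two facts drive the derivation. The operators $\Gamma_{jl}$ behave like conserved phase factors, and the hole amplitude cannot cross the barrier. The particle amplitude is free to cross it.

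*1. Sizes of operators.* Let $P$ project onto the span of the $\phi_j$, and put

$$
Q=1-P,\quad N_j=c_j^\dagger c_j,\quad \mathcal N=\widehat Q,\quad \nu_j=\epsilon(N_j-Np_j),\quad \Lambda=1+\mathcal N+\sum_j\nu_j^2 .
$$

We write $O_\sigma(\gamma)$ for an operator $R$ that changes each $N_j$ by a bounded amount and obeys $\|R\Lambda^{-\sigma}\|\le C\gamma$. The order $\sigma$ adds under multiplication and is unchanged by taking adjoints. Appendix A proves this, together with the following estimates:

$$
\widehat a/N=\sum_{j,l}\langle\phi_j,a\phi_l\rangle\Gamma_{jl}+O_{1/2}(\epsilon\|a\|), \tag{11a}
$$

$$
X[a]=O_{1/2}\Big(\|a\|+\epsilon^{-1}\max_{j\ne l}|\langle\phi_j,a\phi_l\rangle|\Big), \tag{11b}
$$

$$
\Gamma_{jl}=O_0(1),\qquad\Gamma_{jj}=1+O_{1/2}(\epsilon),\qquad\Gamma_{jl}\Gamma_{ln}=\Gamma_{jn}+O_{1/2}(\epsilon), \tag{11c}
$$

$$
[\Gamma_{jl},X[a]]=O_0(\epsilon\|a\|),\qquad[K,\Gamma_{jl}]=O_{1/2}(\epsilon), \tag{11d}
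$$

$$
\|\Lambda\Psi\|\le C\|(K+1)\Psi\| . \tag{11e}
$$

By Eq. (11b), $B=X[b]$ is $O_{1/2}(1)$. Define

$$
\langle\!\langle R\rangle\!\rangle=-i\int_0^\infty dt\,e^{izt}\langle[R(t),B]\rangle ,
$$

so that $\chi(a,b;z)=\langle\!\langle X[a]\rangle\!\rangle$.

For a pure state, $\langle R(t)B\rangle=\langle R^\dagger e^{-iKt}\Psi,e^{-iKt}B\Psi\rangle$, and similarly for the other ordering. Since $K$ is conserved, Eq. (11e) gives

$$
|\langle\!\langle R\rangle\!\rangle|\le C\gamma E^{3/2}/\eta\qquad\text{for }R=O_1(\gamma). \tag{12}
$$

For a mixed state $\varrho$ one uses $\varrho^{1/2}$ and the Hilbert–Schmidt norm instead. We abbreviate $\epsilon_E=E^{3/2}\epsilon$.

Finally, $b\phi_l$ and $b^T\phi_l$ vanish for $l\ne r$. We may therefore take $s=b\phi_r$ and $s'=b^T\phi_r=g\phi_r$ in Eq. (4). By Eq. (6), this changes $u$ and $v$ only by $O(\epsilon\eta^{-3})$.

*2. Holes stay in their well.* We have $(D+z)^{-1}=\int_0^\infty e^{-t(D+z)}dt$, and $e^{-tD}$ preserves positivity. Hence, pointwise and for any bounded $f$,

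$$
|(D+z)^{-1}f\phi_j|\le\|f\|_\infty(D+\omega)^{-1}\phi_j=\frac{\|f\|_\infty}{\omega}\Big[\phi_j-(D+\omega)^{-1}D\phi_j\Big].
$$

Since $\phi_j$ vanishes outside $\Omega_j$, Eq. (6) implies

$$
\|(1-1_j)(D+z)^{-1}f\phi_j\|\le C\epsilon\eta^{-2}\|f\|_\infty . \tag{13}
$$

*3. Equation of motion.* Given $a$, define

$$
o=-i\int_0^\infty dt\,e^{izt}e^{iDt}ae^{-iDt}.
$$

Then $\|o\|\le\|a\|/\eta$ and $zo+[D,o]=a$. The bound $\|(e^{\pm iDt}-1)\phi_l\|\le C\epsilon t$ gives, up to errors of norm $O(\epsilon\eta^{-2}\|a\|)$,

$$
o\phi_l=(D+z)^{-1}a\phi_l,\qquad o^T\phi_j=-(D-z)^{-1}a^T\phi_j . \tag{14}
$$

Equation (8) yields the exact relation

$$
zX[o]+[K,X[o]]=X[a]+\frac12\int dm\,\Big\{X_\alpha,\ \widehat{[e_\alpha,o]}/N\Big\}.
$$

By Eq. (14), $\langle\phi_j,[e_\alpha,o]\phi_l\rangle=(e_\alpha,\sigma_{jl})+O(\epsilon\eta^{-2}\|a\|)$, where

$$
\sigma_{jl}=\phi_j\,(D+z)^{-1}a\phi_l+\phi_l\,(D-z)^{-1}a^T\phi_j .
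$$

We insert Eq. (11a) and move $\Gamma_{jl}$ to the left with Eq. (11d). This gives

$$
zX[o]+[K,X[o]]=X[a]+\sum_{j,l}\Gamma_{jl}X[w*\sigma_{jl}]+O_1(\epsilon\eta^{-2}\|a\|). \tag{15}
$$

Now let $F$ be a product of at most two coherence operators. If $F\ne1$, we require $a$ to be a multiplication operator. In that case $\langle\phi_j,o\phi_l\rangle=O(\epsilon\eta^{-2}\|a\|)$ for $j\neq l$, so $X[o]=O_{1/2}(\eta^{-2}\|a\|)$ by Eq. (11b). Both $[K,F]X[o]$ and $[F,B]X[o]$ are then $O_1(\epsilon\eta^{-2}\|a\|)$.

The operator $R=FX[o]$ is bounded and has a bounded commutator with $K$. Integration by parts in time gives $\langle\!\langle zR+[K,R]\rangle\!\rangle=\langle[R,B]\rangle$. We evaluate the left side with Eqs. (12) and (15). On the right we use $[X[o],B]=\widehat{[o,b]}/N$ with Eqs. (11a) and (14). The result is

$$
\begin{aligned}
&\langle\!\langle FX[a]\rangle\!\rangle+\sum_{j,l}\langle\!\langle F\Gamma_{jl}X[w*\sigma_{jl}]\rangle\!\rangle\\
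&\qquad=\sum_j\langle F\Gamma_{jr}\rangle(\phi_j,au^0)+\sum_l\langle F\Gamma_{rl}\rangle(v^0,a\phi_l)+O(\epsilon_E\eta^{-3}\|a\|).
\end{aligned}\tag{16}
$$

*4. Closing the equations.* Fix a well $m$, and let $F$ be $1$ or a single coherence operator. For bounded $f$ define

$$
\mathcal Y(f)=\sum_n\langle\!\langle F\Gamma_{mn}X[1_nf]\rangle\!\rangle .
$$

We apply Eq. (16) with $a=1_nf$ and with $F\Gamma_{mn}$ in place of $F$. Then

$$
\sigma_{jl}=\delta_{ln}\,\phi_j(D+z)^{-1}f\phi_n+\delta_{jn}\,\phi_l(D-z)^{-1}f\phi_n .
$$

The first term is accompanied by $\Gamma_{jn}$. For $j\ne n$ its $L^1$ norm is $O(\epsilon\eta^{-2}\|f\|_\infty)$ by Eq. (13), so we may replace $\Gamma_{jn}$ by $\Gamma_{nj}$:

$$
\sum_{j,l}\Gamma_{jl}X[w*\sigma_{jl}]=\sum_l\Gamma_{nl}X[w*(\phi_l\,G_0f\phi_n)]+O_{1/2}(\epsilon\eta^{-2}\|f\|_\infty).
$$

For the same reason, $\Gamma_{rn}$ may be replaced by $\Gamma_{nr}$ in the $v^0$ term of Eq. (16).

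Equation (11c) now reduces $\Gamma_{mn}\Gamma_{nl}$ to $\Gamma_{ml}$, and the sum over $n$ can be carried out. The finite range of $w$ gives $w*(\phi_lq)=1_l\,w*(\sum_j\phi_jq)$ for any $q$. Replacing $\sum_j\phi_j$ by $\phi$ with Eq. (6), we obtain the closed equation

$$
\mathcal Y\big(f+w*(\phi\,G_0\phi f)\big)=\langle F\Gamma_{mr}\rangle\big(f,\phi(u^0+v^0)\big)+O(\epsilon_E\eta^{-3}\|f\|_\infty). \tag{17}
$$

We use Eq. (17) with $\tilde f=f-w*(\phi\,G\phi f)$ in place of $f$. By Eq. (5), the argument of $\mathcal Y$ becomes $f$, and $\|\tilde f\|_\infty\le C\|f\|_\infty/\eta$. Moreover, $(\tilde f,\phi(u^0+v^0))=(f,\phi(u+v))$.

If $f$ is supported in $\Omega_m$, only the term $n=m$ of $\mathcal Y(f)$ remains, and $\Gamma_{mm}=1+O_{1/2}(\epsilon)$. Thus

$$
\langle\!\langle FX[f]\rangle\!\rangle=\langle F\Gamma_{mr}\rangle\,(f,\phi(u+v))+O(\epsilon_E\eta^{-4}\|f\|_\infty). \tag{18}
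$$

*5. General observables.* Return to Eq. (16) with $F=1$ and $\|a\|\le1$. The two terms of $w*\sigma_{jl}$ are supported in $\Omega_j$ and $\Omega_l$ respectively, and each is bounded by $C/\eta$. Equation (18) applies to each of them.

Let $\mathcal V=w*(\phi(u+v))$, so that $\|\mathcal V\|_\infty\le C\eta^{-2}$. Using Eq. (11c) once more, we find

$$
\chi(a,b;z)=\sum_j\langle\Gamma_{jr}\rangle(\phi_j,a\tilde u)+\sum_{j,l}\langle\Gamma_{jl}\Gamma_{jr}\rangle(v_j,a\phi_l)+O(\epsilon_E\eta^{-5}),
$$

where

$$
\tilde u=u^0-(D-z)^{-1}\mathcal V\sum_l\phi_l,\qquad v_j=\delta_{jr}v^0-(D+z)^{-1}\mathcal V\phi_j .
$$

By Eqs. (4) and (6), $\tilde u=u$ and $\sum_jv_j=v$ up to $O(\epsilon\eta^{-3})$. By Eq. (13), $v_j$ vanishes outside $\Omega_j$ up to $O(\epsilon\eta^{-4})$. Hence $v_j=1_jv+O(\epsilon\eta^{-4})$, which proves Eq. (10). $\square$

### B. Density oscillations

For $a=f$ supported in $\Omega_j$ and $b=g$, the two sums in Eq. (10) combine to

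$$
\chi(f,g;z)=\langle\Gamma_{jr}\rangle\,\chi_{\rm BdG}(f,g;z)+O(\epsilon_E\eta^{-5}). \tag{19}
$$

This is Eq. (1). *Within the probed well, all low-energy states have the same density response. In the other wells, the BdG response is multiplied by the coherence.*

The momentum density is obtained from $a=f(-i\nabla)$. This operator connects different wells, so the second-order coherences enter. In a Fock state only the terms with $j=l=r$ survive:

$$
\chi(a,b;z)=(\phi_r,au)+(1_rv,a\phi_r)+O(\epsilon\eta^{-5}). \tag{20}
$$

The amplitude $u$ is not confined to $\Omega_r$. The momentum response of a fully fragmented state can therefore show interference between the wells, although its unperturbed momentum density shows none.

## IV. Application to double-well potentials

### A. Symmetric double well

Take a confining, reflection-symmetric trap with a symmetric partition into wells $L$ and $R$. The BdG modes have frequencies $\omega_k$, parities $\pi_k=\pm$ and real density amplitudes $\Delta\rho_k$, normalized so that

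$$
\chi_{\rm BdG}(f,g;z)=\sum_k\frac{2\omega_k\,(f,\Delta\rho_k)(g,\Delta\rho_k)}{z^2-\omega_k^2}.
$$

Let $g$ be a real, even probe. Summing Eq. (19) over $j$ and $r$ gives

$$
\chi(g,g;z)=\sum_k\frac{8\omega_k\,(1_Lg,\Delta\rho_k)^2}{z^2-\omega_k^2}\,\mathsf n_{\pi_k}+O(\epsilon_E\eta^{-5}),\qquad \mathsf n_\pm=\frac{1\pm\operatorname{Re}\langle\Gamma_{LR}\rangle}2 . \tag{21}
$$

Up to $O(\epsilon_E)$, the numbers $\mathsf n_\pm$ are the relative occupations of the gerade and ungerade orbitals $(\xi_L\pm\xi_R)/\sqrt2$.

In the condensate, $\mathsf n_-=0$ and only gerade lines appear. *As the system fragments, the ungerade lines appear with a weight proportional to the occupation of the second orbital.* Total parity is conserved, because the excited atom is taken from the ungerade orbital. A resolved gerade–ungerade doublet thus measures the degree of fragmentation.

The lines remain at the BdG frequencies for every degree of fragmentation. In Ref. [3], the upper BdG levels split into gerade–ungerade pairs, and the LR-BMF levels do not follow this splitting. Equation (21) shows that the exact large-$N$ response does follow it.

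### B. Direct and swapped excitations

The trap may now be asymmetric. Take $b=|y\rangle\langle\phi_r|$, with $y$ localized in the right well. Then $r=R$ creates a direct excitation and $r=L$ a swapped one.

For $a=b^\dagger$, the hole term of Eq. (10) vanishes because $y\perp\phi_l$. Let $(u_y,v_y)$ solve Eq. (4) with $(s,s')=(y,0)$. Then

$$
p_r^{-2}\,\chi(b^\dagger,b;z)=\langle y,u_y\rangle+O(\epsilon_E\eta^{-5}). \tag{22}
$$

The leading term depends neither on $r$ nor on the state. *Direct and swapped excitations have the same frequencies and the same normalized weights.*

LR-BMF differs from this at leading order. Its high-barrier equations for fragment $L$ contain the full operator $D+\kappa$, but they couple $u$ to $v$ only through $\phi_L$ [3]. An atom transferred to the right well feels the exchange field of the condensate there, but not its pairing field. For isolated wells, the lowest swapped frequency of LR-BMF is therefore the lowest eigenvalue $\varepsilon_1$ of $A=Q(D+\kappa)Q$ in the right well.

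The lowest BdG frequency of that well is instead [16]

$$
\omega_1=\min\big\{\langle u,Au\rangle+\langle v,Av\rangle+2\operatorname{Re}\langle u,\kappa v\rangle\ :\ u,v\perp\phi_R,\ \|u\|^2-\|v\|^2=1\big\}.
$$

Let $u_1$ be the eigenvector of $A$ belonging to $\varepsilon_1$. If $Q\kappa u_1$ vanished, $w*(\phi_Ru_1)$ would be constant, and hence zero. This is impossible, since the Fourier transform of $w$ is nonzero almost everywhere.

A small suitable $v$ therefore lowers the functional to first order, and $\omega_1<\varepsilon_1$. The difference does not depend on $N$. The splitting of direct and swapped excitations in LR-BMF is thus an error of that approximation which persists as $N\to\infty$.

### C. Barrier of finite height

We now give an example in which the assumptions hold and the response across the barrier is much larger than the error. Let $d=1$, fix a nonzero $w\ge0$ of any strength, and take

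$$
V(x)=V_0(x+L/2)+V_0(x-L/2),
$$

where $L$ now denotes the distance between the wells. The function $V_0\le0$ is even, bounded and compactly supported. Let $\psi_0$ and $e_0$ be its one-particle ground state and energy. We take $V_0$ deep enough that $\mu_0=-e_0-\|w*\psi_0^2\|_\infty>0$.

For every $\phi$ with $\|\phi\|\le1$, the spectrum of $h+w*\phi^2$ starts at or below $-\mu_0$. The Hartree minimizer over this ball is therefore normalized and has $\mu\le-\mu_0$. It is unique by convexity in $\phi^2$, and hence even.

Outside the wells $\phi''\ge2\mu_0\phi$, so $\phi$ decays exponentially, uniformly in $L$. With cutoffs that vary near $x=0$, condition (i) holds for $L=c\ln N$ with $c$ large.

Along any sequence $L\to\infty$, a subsequence of the translated halves of $\phi$ converges to a positive single-well solution of mass $1/2$. Its mean-field operator has a simple, isolated ground state. Localizing to the two wells then gives (ii) and (iii) with $\Theta$ independent of $L$.

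Choose $z=\omega+i/L$ and $k=\sqrt{2(z+\mu)}$. The $L^1$ norm of $V+w*\phi^2$, and the norm of $\kappa$ from $L^\infty$ to $L^1$, are bounded uniformly in $L$. For large fixed $\omega$, the Born series for $(D\mp z)^{-1}$ and for $G$ therefore converge uniformly in $L$. For $x$ near $-L/2$ and $x'$ near $L/2$, they give the kernel

$$
G(x,x')=\frac ik\,e^{ik(x'-x)}+O(|k|^{-2})+O(e^{-L}).
$$

Take $f=e^{ix\operatorname{Re}k}$ and $g=e^{-ix\operatorname{Re}k}$ on unit intervals around the left and right centers. Since $L\operatorname{Im}k=1/\operatorname{Re}k$, the quantity $|\chi_{\rm BdG}(f,g;z)|$ is bounded below by a positive constant independent of $N$.

The error in Eq. (19) is only $O(N^{-1/2}\ln^5N)$. The condensate thus has a response of order one across the barrier, while that of the Fock state tends to zero. The two states nevertheless have the same limiting response within each well.

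## V. Summary and conclusions

Equation (10) gives the large-$N$ linear response of bosons in weakly linked wells for every degree of fragmentation. It requires one BdG calculation and the coherences of the state. Fragmentation leaves the frequencies unchanged and redistributes the weights. This corrects the LR-BMF frequencies of swapped and above-barrier excitations, and it gives a way to measure the coherence from the density response.

The result has three limitations. First, the populations must lie within about $\sqrt N$ of their equilibrium values. This covers the optimal occupations in symmetric and asymmetric traps, but not fragments with a finite difference of chemical potentials, which Ref. [3] also considers. Second, we have not evaluated the constants or optimized the exponents, so we make no quantitative claim for a given small $N$. Third, for contact interactions we obtain a slower rate and do not treat momentum observables.

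## Appendix A: Operator estimates

*Orders.* An operator that changes the $N_j$ by bounded amounts is a finite sum of components, each with a definite shift of $(N_1,\dots,N_M)$. These components are averages over conjugations with $e^{i\sum\theta_jN_j}$, so they obey the same bound as the operator itself. A bounded shift changes $\Lambda\ge1$ by at most a constant. Powers of $\Lambda$ can thus be moved through each component at the cost of a constant factor. This proves the rules for products and adjoints.

*Equations (11a) and (11b).* We have $\widehat{PaP}/N=\sum_{j,l}\langle\phi_j,a\phi_l\rangle\Gamma_{jl}$. The operator $\widehat{QaP}=\sum_jc^\dagger(Qa\xi_j)c_j$, where $c^\dagger(q)$ creates an atom in $q$, is bounded by $C\|a\|\sqrt N(\mathcal N+1)^{1/2}$. The same holds for $\widehat{PaQ}$, and also for $\widehat{QaQ}$ because $\mathcal N\le N$. This proves Eq. (11a).

By Eq. (6), $\langle\phi,a\phi\rangle=\sum_{j,l}\langle\phi_j,a\phi_l\rangle+O(\epsilon\|a\|)$. Hence

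$$
X[a]=\sum_j\langle\xi_j,a\xi_j\rangle\nu_j+Y,\qquad \|Y(\mathcal N+1)^{-1/2}\|\le C\Big(\|a\|+\epsilon^{-1}\max_{j\ne l}|\langle\phi_j,a\phi_l\rangle|\Big), \tag{A1}
$$

which implies Eq. (11b).

*Equations (11c) and (11d).* The first follows from $\|c_j^\dagger c_l\|\le N$ and $c_lc_l^\dagger=Np_l+\sqrt N\nu_l+1$. For the second we use $[\widehat a,\widehat b\,]=\widehat{[a,b]}$. This gives the bound on $[\Gamma_{jl},X[a]]$, and with Eq. (6) it gives $[T,\Gamma_{jl}]=O_0(\epsilon)$. Finally,

$$
[W,\Gamma_{jl}]=\frac12\int dm\,\{X_\alpha,[X_\alpha,\Gamma_{jl}]\}=O_{1/2}(\epsilon).
$$

*Equation (11e).* We first separate $T$ and $W$. Integration by parts gives

$$
\operatorname{Re}\langle T\Psi,X_\alpha^2\Psi\rangle=\langle X_\alpha\Psi,TX_\alpha\Psi\rangle-\frac12\Big\langle\Psi,\sum_i|\nabla_iX_\alpha|^2\Psi\Big\rangle .
$$

Since $T\ge0$ and $\int dm\sum_i|\nabla_iX_\alpha|^2=|\nabla^2w(0)|$, it follows that

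$$
\|T\Psi\|^2+\|W\Psi\|^2\le\|K\Psi\|^2+C\|\Psi\|^2 . \tag{A2}
$$

Next we bound $\mathcal N$. Let $\Pi$ be the spectral projection of $D$ below $1/\Theta$. Equation (6) gives $\|(1-\Pi)P\|\le C\epsilon$. By (ii), the rank of $\Pi$ does not exceed that of $P$, so $\|P-\Pi\|\le C\epsilon$. Consequently $Q\le J:=2\Theta D+C/N$. Using $Q\otimes Q\le J\otimes J$, we obtain

$$
\mathcal N\le C(T+1),\qquad \mathcal N^2\le\widehat J+\widehat J^{\,2}\le C(T+1)^2 . \tag{A3}
$$

It remains to bound $\nu_j$. Put

$$
X=X[w*\phi_j^2]=\int dm\,(e_\alpha,\phi_j^2)X_\alpha .
$$

The Cauchy–Schwarz inequality gives $X^2\le2q_jW$ pointwise in configuration space. The function $w*\phi_j^2$ vanishes on the other fragments, so Eq. (A1) reads $X=\gamma\nu_j+Y$ with $\gamma=q_j/p_j\ge1/\Theta$. In particular,

$$
\nu_j^2\le C(W+\mathcal N+1). \tag{A4}
$$

The constant in Eq. (A4) depends on $w$ only through bounds on $\|w*\phi_j^2\|_\infty$ and $1/q_j$.

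For the second moment, write $\gamma^2\nu_j^2=X^2-\gamma(\nu_jY+Y\nu_j)-Y^2$. Since $Y$ shifts each $N_l$ by at most one,

$$
\|\nu_j^2\Psi\|\le C\|W\Psi\|+C\|(1+\nu_j^2)\Psi\|^{1/2}\|(\mathcal N+1)\Psi\|^{1/2}+C\|(\mathcal N+1)\Psi\| .
$$

Young's inequality absorbs the middle term. Together with Eqs. (A2) and (A3), this proves Eq. (11e).

*States in the $M$ orbitals.* Suppose $\mathcal N\Psi=0$. Equation (6) gives $\|T\Psi\|\le C\|\Psi\|$, and Eq. (11b) gives $\|W\Psi\|\le C\|\Lambda\Psi\|$. Thus $E\le C\|\Lambda\Psi\|$. This is bounded for the Fock states of Sec. II B. It is also bounded for the condensates listed there, whose occupation numbers are multinomial.

## Appendix B: Contact interaction

Let $d=1$ and $w=\lambda\delta(x)$ with $0<\lambda\le\Theta$, the interaction used in the applications of Ref. [3]. We assume (i)–(iii), $\|\tau_j\|_{C^2}\le\Theta$ and $V-\mu\ge-\Theta$. We also assume that the support of $\tau_j$ stays at least $1/\Theta$ from the complement of $\Omega_j$, and that $\mathcal S$ is a union of intervals of length at least $1/\Theta$. Then $\|\phi\|_{H^1}\le C$ and $\|\phi^2-\sum_j\phi_j^2\|_{H^1}\le C/N$.

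**Theorem 2.** *Let $\Psi$ be an eigenstate of $H$ with energy at most $Ne_H+\Theta$, for instance the ground state. Let $|z|\le\Theta$, and let $\langle\phi_j,a\phi_l\rangle=0$ for $j\ne l$. Then Eq. (10) holds with right-hand side $CN^{-c}\eta^{-6}$, where $c>0$ is an absolute constant.*

Equations (19), (21) and (22) therefore hold for contact interactions with this error. We prove the theorem by comparison with a smooth interaction.

*A form bound.* For a real, even distribution $U\in H^{-1}$ of range less than $1/\Theta$, define

$$
W^U=\frac1N\sum_{i<k}U(x_i-x_k)-\widehat{U*\phi^2}+\frac N2(\phi^2,U*\phi^2).
$$

In this appendix we put $K=H-Ne_H=T+W^{\lambda\delta}$. We claim that

$$
\pm W^U\le C\|U\|_{H^{-1}}(T+\Lambda). \tag{B1}
$$

Normalize $\|U\|_{H^{-1}}=1$ and put $U_j=U*\xi_j^2$. Then $\|U_j\|_\infty\le C$, and $U*\phi^2=\sum_jp_jU_j+O(1/N)$ uniformly.

Let $\mathcal T$ be the second quantization of $Q(1-\partial^2)Q$. It obeys $\mathcal T\le C(T+\Lambda)$, because $1-\partial^2\le C(D+1)$ and $QDQ\le2D+2PDP\le2D+C/N$.

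Inserting $1=P+Q$ for each particle in $W^U$ produces four kinds of terms.

1. The terms without $Q$ equal $\frac12\sum_j(\xi_j^2,U_j)(\nu_j^2-N_j/N)+O(1)$. They are bounded by $C\Lambda$.

2. The terms with one $Q$ equal $\epsilon\sum_jc^\dagger(QU_j\xi_j)\,\nu_jc_j+\text{h.c.}+O(1)$. They are also bounded by $C\Lambda$.

3. The pair terms contain $c_j^2/N$ and create two atoms in the range of $Q$, with kernel $\xi_j(x)U(x-x')\xi_j(x')$. This kernel is bounded in $H^{-1}_x\otimes L^2_{x'}$. By the Cauchy–Schwarz inequality, the expectations of these terms and their adjoints are at most $C\langle\mathcal T\rangle^{1/2}\langle\mathcal N+1\rangle^{1/2}$.

4. The remaining terms come from $Q(U*\phi^2)Q$ and from $RUR$, where $R=1-P\otimes P=Q_1+P_1Q_2$. In one dimension $H^1$ is an algebra, so $\pm U(x_1-x_2)\le C(1-\partial_1^2)$. It follows that $\pm RUR\le C[Q_1(1-\partial_1^2)Q_1+Q_2]$. Summed over pairs with the factor $1/N$, these terms are bounded by $C\mathcal T$.

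This proves Eq. (B1).

*Smoothing the interaction.* Let $w_\ell(x)=\lambda\ell^{-1}\zeta(x/\ell)$. Here $\zeta\ge0$ is smooth, even and compactly supported, with unit integral and nonnegative Fourier transform. Then $\|\lambda\delta-w_\ell\|_{H^{-1}}\le C\ell^{1/2}$.

Put $K_\ell=T+W^{w_\ell}$. Up to a constant, this is the Hamiltonian (2) with interaction $w_\ell$ and trap $V+(\lambda\delta-w_\ell)*\phi^2$. It has the same $\phi$ and the same $D$ as the contact problem.

Equations (A3) and (A4) give $T+\Lambda\le C(K_\ell+\frac12w_\ell(0)+1)$, with $C$ independent of small $\ell$. We fix one sufficiently small $\ell$ and apply Eq. (B1) to $K-K_\ell$. This yields $T+\Lambda\le C(K+C)$. A second application of Eq. (B1) gives

$$
\pm(K-K_\ell)\le C\ell^{1/2}(K+C)\qquad\text{for all }\ell\le\ell_0, \tag{B2}
$$

where $1/\ell_0\le C$. In particular, $K+C$ and $K_\ell+C$ define equivalent norms, which we denote by $\|\cdot\|_K$.

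*Comparing the responses.* Let $K\Psi=E_\Psi\Psi$. Both $A=X[a]$ and $B=X[b]$ are $O_{1/2}(1)$, and

$$
\chi=\langle A^\dagger\Psi,(z+E_\Psi-K)^{-1}B\Psi\rangle-\langle B^\dagger\Psi,(z-E_\Psi+K)^{-1}A\Psi\rangle .
$$

By Eq. (B2), replacing $K$ by $K_\ell$ changes these resolvents by at most $C\ell^{1/2}\eta^{-2}$ in norm.

Let $\Psi'$ be the normalized projection of $\Psi$ onto the spectral window $|K_\ell-E_\Psi|\le\ell^{1/4}$. Equation (B2) gives $\|(K_\ell+C)^{-1/2}(K_\ell-E_\Psi)\Psi\|\le C\ell^{1/2}$. Hence

$$
\|\Psi-\Psi'\|_K\le C\ell^{1/4},\qquad \|(e^{-iK_\ell t}-e^{-iE_\Psi t})\Psi'\|_K\le Ct\,\ell^{1/4}.
$$

So $\chi$ differs by $O(\ell^{1/4}\eta^{-2})$ from the response (3) of $\Psi'$ under $K_\ell$. The coherences of $\Psi$ and $\Psi'$ differ by $O(\ell^{1/4})$.

Theorem 1 applies to $\Psi'$, with $\Theta$ replaced by $C\ell^{-3}$ and with $E\le C/\ell$. Its error is at most $C\ell^{-c_1}N^{-1/2}\eta^{-5}$ for an absolute constant $c_1$.

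Finally we compare the BdG solutions. The exchange operators $\kappa_\ell$ and $\kappa=\lambda\phi^2$ are uniformly bounded. The difference of the two solutions solves Eq. (4) for $\kappa_\ell$, with both sources equal to $(\kappa_\ell-\kappa)(u+v)$. The norm of this source is at most $C\ell\|u+v\|_{H^1}\le C\ell\eta^{-3}$. The solutions therefore differ by $O(\ell\eta^{-6})$.

Choosing $\ell=\ell_0N^{-1/(4c_1+1)}$ completes the proof. $\square$

## References

[1] F. Dalfovo, S. Giorgini, L. P. Pitaevskii and S. Stringari, Rev. Mod. Phys. **71**, 463 (1999).

[2] R. W. Spekkens and J. E. Sipe, Phys. Rev. A **59**, 3868 (1999); E. J. Mueller, T.-L. Ho, M. Ueda and G. Baym, Phys. Rev. A **74**, 033612 (2006).

[3] J. Grond, A. I. Streltsov, L. S. Cederbaum and O. E. Alon, Phys. Rev. A **85**, 063607 (2012); arXiv:1201.0714.

[4] J. Grond, A. I. Streltsov, A. U. J. Lode, K. Sakmann, L. S. Cederbaum and O. E. Alon, Phys. Rev. A **88**, 023606 (2013).

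[5] M. Theisen and A. I. Streltsov, arXiv:1608.08060.

[6] R. Seiringer, Commun. Math. Phys. **306**, 565 (2011); P. Grech and R. Seiringer, Commun. Math. Phys. **322**, 559 (2013).

[7] M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015); P. T. Nam and R. Seiringer, Arch. Ration. Mech. Anal. **215**, 381 (2015).

[8] N. Benedikter, C. Boccato and U. Morellini, arXiv:2611.23493.

[9] N. Rougerie and D. Spehner, Commun. Math. Phys. **361**, 737 (2018).

[10] A. Olgiati, N. Rougerie and D. Spehner, arXiv:2101.08690.

[11] G. S. Paraoanu, arXiv:0806.3143; D. Dimonte, M. Falconi and A. Olgiati, arXiv:1809.03586.

[12] L. Pitaevskii and S. Stringari, Phys. Rev. Lett. **83**, 4237 (1999).

[13] M. Saba, T. A. Pasquini, C. Sanner, Y. Shin, W. Ketterle and D. E. Pritchard, Science **307**, 1945 (2005).

[14] I. Zapata and F. Sols, arXiv:0804.4631.

[15] D. N. Zubarev, Sov. Phys. Usp. **3**, 320 (1960).

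[16] D. J. Thouless, Nucl. Phys. **22**, 78 (1961).
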